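\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\mup}{\overline m}
\newcommand{\mlo}{\underline m}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\capa}{cap}

\title{Sharp asymptotics and uniqueness for an optimal principal eigenvalue with indefinite weight and Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
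\maketitle

\begin{abstract}
We minimize the positive principal Dirichlet eigenvalue of a bang-bang weight with respect to the favorable set, of small volume $\eps$, in an arbitrary bounded domain. Up to an exponentially small relative error, the second term of the optimal eigenvalue is a multiple of the minimum of a Robin function, and the optimal set sits where this minimum is nearly attained. Unless the domain is a ball, the minimum is the exact order of the asymmetry of the optimal set, and its square is the exact order of the loss incurred by admitting only balls. For $C^1$ boundaries the expansion becomes explicit, and it yields a rule which selects among the points farthest from the boundary. In convex domains of any dimension the optimal set is unique as soon as $\eps$ is below a fixed fraction of the volume of the largest inscribed ball.
\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49R05, 49Q10, 92D25, 35B40, 35A02}

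\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set, and fix $\mup,\mlo>0$. To a measurable $E\subset\Omega$ we associate the weight $m_E=\mup\chi_E-\mlo\chi_{\R^N\setminus E}$ and the positive principal eigenvalue
\[
\lambda^1(E,\Omega)=\inf\Big\{\frac{\int|\nabla u|^2}{\int m_Eu^2}:\ u\in H^1_0(\Omega),\ \int m_Eu^2>0\Big\}.
\]
In the logistic model with favorable zone $E$ and lethal boundary, a population survives exactly when its diffusion rate is less than $1/\lambda^1$. Cantrell and Cosner \cite{CC} showed that the best use of a given amount of resources is described by the first of the two problems
\begin{equation}\label{problems}
\Lambda_\eps=\min_{E\subset\Omega,\ |E|=\eps}\lambda^1(E,\Omega),\qquad
\lambda_\eps=\min_{B^\eps(x)\subset\Omega}\lambda^1(B^\eps(x),\Omega),
\end{equation}
where $B^\eps(x)$ is the ball of center $x$ and measure $\eps$. We call them the \emph{free} and the \emph{spherical} problem. Both minima are attained, by compactness.

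Ferreri and Verzini \cite{FV1} studied the spherical problem as $\eps\to0$, for smooth $\Omega$, by the method of Ni and Wei \cite{NW}. Their main theorem states that, along subsequences, the optimal balls concentrate at an \emph{incenter}, that is, a point at maximal distance from $\partial\Omega$. It also states that $\eps^{2/N}\lambda_\eps$ exceeds its limit by a term equivalent to $\Phi\exp(-\eps^{-1/N}\tilde\Psi_\eps(x_\eps))$. Here $\tilde\Psi_\eps$ solves a viscous eikonal equation involving the unknown center $x_\eps$, and only the limit of $\tilde\Psi_\eps(x_\eps)$ is identified.

In \cite{FV2} the same authors treated the free problem, again in smooth domains. The optimal sets concentrate at incenters and are convex and nearly spherical in the $C^{1,1}$ sense, and their asymmetry decays exponentially in $C^{1,\alpha}$. The decay comes from a stability inequality for the limit problem. Being quadratic in the asymmetry, such an inequality leads to the square root of the eigenvalue correction. See \cite{MPV,FMPV} for Neumann conditions, and \cite{V} for periodic ones and a summary of the subject.

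We determine here the size of the correction beyond its exponential rate, the choice among the incenters, and the true size of the asymmetry. We also prove uniqueness in convex domains.

Our first theorem needs no regularity of $\partial\Omega$. We only normalize $\Omega$ so that
\begin{equation}\label{cap}
\capa(B_r(y)\setminus\Omega)>0\qquad\text{for all }y\in\partial\Omega,\ r>0,
\end{equation}
where $\capa$ is the $H^1$ capacity. The points at which this fails form a set of zero capacity, and adding them to $\Omega$ changes neither $H^1_0(\Omega)$ nor $\Lambda_\eps$. We set
\[
d(x)=\dist(x,\R^N\setminus\Omega),\qquad \rho=\max d,\qquad \beta=\beta_\eps=\eps^{-1/N}.
\]
Let $B=B_{r_0}$ be the ball of unit measure centered at $0$ and let $\lambda_0=\lambda^1(B,\R^N)$. Let $w$ be the corresponding positive radial eigenfunction, normalized by $\int m_Bw^2=1$. Put $\kappa=\sqrt{\lambda_0\mlo}$ and let $\Gamma$ be the fundamental solution of $-\Delta+\kappa^2$. Then
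\[
w=A\Gamma\quad\text{outside }B
\]
for a constant $A>0$. Write the Dirichlet Green function of $-\Delta+\kappa^2$ in $D$ as $\Gamma(x-y)-H_D(x,y)$. The Robin function of $D$ is $\Rc_D(x)=H_D(x,x)$, and we define
\[
\Rc_\eps(x)=\Rc_{\beta\Omega}(\beta x),\qquad \delta_\eps=\inf_\Omega\Rc_\eps .
\]

\begin{theorem}\label{main}
Let $E_\eps$ be any optimal set for either problem in \eqref{problems}, with positive eigenfunction $u_\eps$. There are points $x_\eps\in\Omega$ (the centers, in the spherical problem) and a normalization of $u_\eps$ such that, as $\eps\to0$:
\begin{itemize}
\item[(i)] $\eps^{2/N}\lambda^1(E_\eps,\Omega)=\lambda_0+A^2\delta_\eps+O(\beta\delta_\eps^2)$, and $\beta^{-1}\log\delta_\eps\to-2\kappa\rho$;
\item[(ii)] $\Rc_\eps(x_\eps)=\delta_\eps+O(\beta\delta_\eps^2)$, and $d(x_\eps)\to\rho$;
\item[(iii)] $\|u_\eps(x_\eps+\cdot/\beta)-Pw\|_{H^1(\R^N)}\le C\delta_\eps$, where $P$ is the projection onto $H^1_0(\beta(\Omega-x_\eps))$ associated with $-\Delta+\kappa^2$;
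\item[(iv)] $\beta(E_\eps-x_\eps)=\{r\theta:\theta\in\Sp,\ 0\le r<r_0+\varphi_\eps(\theta)\}$ with $\|\varphi_\eps\|_{C^j}\le C_j\delta_\eps$ for every $j$, and
\[
0\le\eps^{2/N}(\lambda_\eps-\Lambda_\eps)\le C\delta_\eps^2;
\]
\item[(v)] if $\Omega$ is not a ball, both estimates in (iv) are sharp: for some $c>0$,
\[
\eps^{2/N}(\lambda_\eps-\Lambda_\eps)\ge c\,\delta_\eps^2,\qquad\text{and}\qquad \min_y|E_\eps\triangle B^\eps(y)|\ge c\,\eps\,\delta_\eps\ \text{ in the free problem}.
\]
\end{itemize}
\end{theorem}

If $\Omega$ is a ball, both problems are solved by the concentric ball \cite{CC}, so the exception in (v) is necessary. That balls are in general not optimal goes back to \cite{LLNP}.

To make $\delta_\eps$ and $x_\eps$ explicit, let
\[
\Sigma_\eps(x)=\int_{\partial\Omega}e^{-2\kappa\beta|x-y|}\,d\mathcal H^{N-1}(y).
\]
Integrals of this type are familiar from Wei's work on interior spikes \cite{W}. When $\partial\Omega\in C^2$, we call an incenter $\bar x$ \emph{nondegenerate} if:
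\begin{itemize}
\item $\partial B_\rho(\bar x)$ meets $\partial\Omega$ at finitely many points $y_j=\bar x+\rho\theta_j$, $1\le j\le n$;
\item the principal curvatures $k_{ij}$ of $\partial\Omega$ at $y_j$ (positive for a ball) are less than $1/\rho$;
\item the $\theta_j$ are affinely independent, and $\sum\omega_j\theta_j=0$ with $\omega_j>0$, $\sum\omega_j=1$.
\end{itemize}
In this case $d_j$ denotes the distance from a small piece of $\partial\Omega$ around $y_j$, and
\[
a_j=\prod_{i=1}^{N-1}(1-\rho k_{ij})^{-1/2},\qquad \Fc(\bar x)=\prod_{j=1}^n\Big(\frac{a_j}{\omega_j}\Big)^{\omega_j}.
\]

\begin{theorem}\label{location}
If $\partial\Omega\in C^1$ then, for both problems,
\[
\delta_\eps\sim\frac{\kappa^{N-2}}{2(2\pi\rho)^{N-1}}\inf_\Omega\Sigma_\eps,\qquad \Sigma_\eps(x_\eps)\sim\inf_\Omega\Sigma_\eps .
\]
If moreover $\partial\Omega\in C^2$ and all the incenters are nondegenerate, then:
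\begin{itemize}
\item[(i)] $\delta_\eps\sim\Gamma(2\rho\beta)\min\Fc$, the minimum being taken over the incenters;
\item[(ii)] if $x_\eps\to\bar x$ along a sequence, then $\bar x$ minimizes $\Fc$ and
\[
d_j(x_\eps)=\rho+\frac{\eps^{1/N}}{2\kappa}\log\frac{a_j}{\omega_j\Fc(\bar x)}+o(\eps^{1/N}),\qquad 1\le j\le n .
\]
\end{itemize}
\end{theorem}

For $n=N+1$, (ii) locates the optimal set with an error that is small compared with its own radius. For an ellipse of eccentricity $\mathsf e>0$, one finds $\Fc=2/\mathsf e$.

\begin{theorem}\label{convex}
Let $\Omega$ be bounded and convex.
\begin{itemize}
\item[(i)] There is $c_*>0$, depending only on $N,\mup,\mlo$, such that for $\eps\le c_*\rho^N$ each problem in \eqref{problems} has exactly one optimal set, up to null sets. This set is smooth and strictly convex.
\item[(ii)] If $N=2$, then $x_\eps$ converges as $\eps\to0$. Either the incenter is unique and is the limit, or $\Omega$ lies in a strip $\Pi$ of width $2\rho$ and the limit is the unique incenter farthest from $\Pi\setminus\Omega$.
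\end{itemize}
\end{theorem}

Part (i) allows corners, flat faces and a continuum of incenters. It does not follow from Theorem \ref{main}, since in a long rectangle $\Rc_\eps$ varies along the middle of the axis by much less than the error in (ii). We prove instead that the energy outside a fixed ball is jointly convex in the position of $\Omega$ and in the boundary datum on that ball.

The underlying boundary identity is of the kind used by Levine and Weinberger \cite{LW}. Related second variations give the convexity of the Robin function of the Laplacian, in the work of Berndtsson \cite{B} and of Li, Liu and Ma \cite{LLM}; see also \cite{CT,LiW}. The closest uniqueness result we know concerns planar vortex patches of small mass in smooth convex domains \cite{CWW}. For composite membranes in convex domains, uniqueness and convexity for \emph{every} volume were conjectured in \cite{CGIKO}. We do not prove the corresponding statement: whether $c_*$ can be dispensed with remains open.

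Section \ref{sec:pre} collects properties of the limit problem and of the Robin function, with one proof postponed to the appendix. Section \ref{sec:bu} contains the blow-up analysis. Theorem \ref{main} is proved in Sections \ref{sec:est} and \ref{sec:asym}, Theorem \ref{location} in Section \ref{sec:loc}, and Theorem \ref{convex} in Section \ref{sec:conv}.

\subsection*{Notation}
\begin{itemize}
\item $M=\mup+\mlo$ and $\alpha=\lambda_0M$; $p>2$ is a fixed subcritical Sobolev exponent.
\item $\|v\|_U^2=\int_U(|\nabla v|^2+\kappa^2v^2)$ and $\|v\|=\|v\|_{\R^N}$, with scalar product $\langle\cdot,\cdot\rangle$. Functions in $H^1_0$ are extended by zero.
\item $\zeta_L$ is a smooth radial cut-off, equal to $0$ in $B_{L-1}$ and to $1$ outside $B_L$, with $0\le\zeta_L\le1$ and $|\nabla\zeta_L|\le2$.
\item $c,C$ are positive constants, independent of $\eps$ and of the choice of the optimal set. We often drop the index $\eps$.
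\end{itemize}

\section{Preliminaries}\label{sec:pre}

For $v\in H^1(\R^N)$ define
\[
S(v)=\max_{|F|=1}\int_Fv^2,\qquad W(v)=MS(v)-\mlo\int v^2,\qquad J(v)=\int|\nabla v|^2-\lambda_0W(v)=\|v\|^2-\alpha S(v).
\]
Replacing $S$ by $S_B(v)=\int_Bv^2$ defines $W_B\le W$ and $J_B\ge J$. Both $W$ and $W_B$ are Lipschitz on bounded subsets of $L^2$. To treat the two problems together, we use a subscript $*$, which is void in the free problem and stands for $B$ in the spherical one. The limit problem is solved by the following known result.

\begin{proposition}[{\cite[Sect.~2]{MPV}, \cite[Sect.~2]{FV1}}]\label{limit}
$J\ge0$ on $H^1(\R^N)$, with equality only for multiples of translates of $w$. Moreover $w\in C^1$, $w'(r)<0$ for $r>0$, and $-\Delta w+\kappa^2w=\alpha\chi_Bw$.
\end{proposition}

In particular $J_B$ is a nonnegative quadratic form with kernel $\R w$. We recall also that
\begin{equation}\label{decay}
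\Gamma(r)\sim\tfrac12\kappa^{\frac{N-3}2}(2\pi r)^{-\frac{N-1}2}e^{-\kappa r},\qquad \Gamma'(r)\sim-\kappa\Gamma(r)\qquad(r\to\infty),
\end{equation}
so that $\|\zeta_L\Gamma\|+\|\zeta_Lw\|\le Ce^{-\kappa L}$ for $L\ge2$.

Let $b=w(r_0)/|w'(r_0)|$, let $\bar z$ denote the mean of $z$ on $\partial B$, and set
\[
q(z)=\int_Bz^2+b\int_{\partial B}(z-\bar z)^2,\qquad q_B(z)=\int_Bz^2 .
\]
We say that $z$ is \emph{admissible} if $\int_Bz=0$ and, in the free problem, also $\int_Bz\,x\,dx=0$.

\begin{lemma}\label{coercive}
There are $c_0\in(0,1)$ and $R>2r_0$ such that $\alpha q_*(z)\le(1-c_0)\|z\|_{B_R}^2$ for every admissible $z\in H^1(B_R)$.
\end{lemma}
\begin{proof}
The form $Q(z)=\|z\|^2-\alpha q(z)$ is diagonal with respect to spherical harmonics, and equals $J_B$ on radial functions. The function $g=-w'>0$ solves
\[
-g''-\frac{N-1}rg'+\frac{N-1}{r^2}g=\lambda_0m_Bg+\alpha b\,g\,\delta_{r=r_0}.
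\]
Let $Y$ be a normalized spherical harmonic of degree $\ell\ge1$. Testing with $f^2/g$ gives
\[
Q(fY)\ge\int_0^\infty\Big[g^2\big((f/g)'\big)^2+\big(\ell(\ell+N-2)-(N-1)\big)\frac{f^2}{r^2}\Big]r^{N-1}dr,
\]
first for $f$ compactly supported in $(0,\infty)$, then in general by density and Fatou's lemma. Hence $Q\ge0$, and its kernel lies in the span of $w,\partial_1w,\dots,\partial_Nw$. This span contains no nonzero admissible function. So in both problems $\alpha q_*(z)<\|z\|^2$ for all admissible $z\in H^1(\R^N)\setminus\{0\}$.

If the lemma were false, there would be admissible $z_n$ with $\|z_n\|_{B_n}=1$ and $\alpha q_*(z_n)\ge1-1/n$. A weak $H^1_{\rm loc}$ limit $z$ is admissible and satisfies $\|z\|\le1\le\alpha q_*(z)$, by compactness of embeddings and traces. This is a contradiction.
\end{proof}

From now on $R$ and $c_0$ are fixed. The next lemma, proved in the appendix, bounds the second variation of $S$. It requires no regularity of the increment $z$.

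\begin{lemma}\label{second}
Let $U=B_R$ or $U=\R^N$. For every $\eta>0$ there is $\sigma>0$ with the following property. If $\|v-w\|_{C^1(\overline U)}\le\sigma$, there is a unique $t$ such that $E_v=\{x\in U:v>t\}$ has measure $1$, and $E_v$ is a radial graph. If also $\|z\|_U\le\sigma$, then for all $F\subset U$ with $|F|=1$
\[
\int_F(v+z)^2\le\int_{E_v}(v^2+2vz)+q(z)+\eta\|z\|_U^2 .
\]
\end{lemma}

Take $v=w$ and $\eta=c_0/(2\alpha)$, and use $\langle w,z\rangle=\alpha\int_Bwz$. For admissible $z$ with $\|z\|$ small, the two lemmas give
\begin{equation}\label{stab}
J_*(w+z)\ge\|z\|^2-\Big(1-\frac{c_0}2\Big)\|z\|_U^2\qquad\text{if $S_*(w+z)$ is attained by a subset of $U$.}
\end{equation}

We turn to the Robin function. Let $D\ni0$ be bounded and open, and let $H=H_D(\cdot,0)$, extended by $\Gamma$ outside $D$. It is the function of least norm among those equal to $\Gamma$ quasi everywhere outside $D$.

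Let $I(r)$ be the mean of $e^{\kappa x_1}$ on $\partial B_r$. Choose $f\ge0$ smooth and radial, supported in a small ball, with $\int fI=1$. By the mean value formula $\Gamma*f=\Gamma$ outside that ball. Hence $H=\Gamma*f-P(\Gamma*f)$, where $P$ is the orthogonal projection onto $H^1_0(D)$, and
\begin{equation}\label{robin}
\|H\|^2=\langle H,\Gamma*f\rangle=\int fH=H(0)=\Rc_D(0).
\end{equation}
Since $P(\Gamma*f)\ge0$, its extension by zero is a subsolution. Therefore $H=\Gamma*\mu$ for a measure $\mu\ge0$ on $\partial D$. In particular the mean of $H$ on any sphere $\partial B_r$ is at most $H(0)I(r)$.

\begin{lemma}\label{rough}
Let $\eta>0$, $\beta\ge1$ and $x\in\R^N$. If $v\in H^1(\R^N)$ equals $w$, or $\Gamma$, quasi everywhere outside $\beta(\Omega-x)$, then $\|v\|^2\ge c_\eta e^{-2\kappa\beta(d(x)+\eta)}$. Moreover $\Rc_\eps(x)\le Ce^{-2\kappa\beta d(x)}$ if $\beta d(x)\ge2$. Consequently $\beta^{-1}\log\delta_\eps\to-2\kappa\rho$, and $\Rc_\eps(x)\le C\delta_\eps$ forces $d(x)\to\rho$.
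\end{lemma}
\begin{proof}
By \eqref{cap} and a finite covering of $\partial\Omega$, the set $K=B_{\eta/2}(y)\setminus\Omega$ has capacity at least $c_\eta$ for every $y\notin\Omega$. Choose such a $y$ with $|x-y|=d(x)$. Since $N\ge2$ and $\beta\ge1$, we have $\capa(\beta(K-x))\ge\capa K$. By \eqref{decay}, $v\ge c_\eta e^{-\kappa\beta(d(x)+\eta)}$ quasi everywhere on $\beta(K-x)$, which proves the first claim. For the second, compare $H$ with $\zeta_{\beta d(x)}\Gamma$. The rest follows from \eqref{robin}.
\end{proof}

\section{Blow-up procedure}\label{sec:bu}

In this section $\Omega$ may vary with $\eps$. Limits are taken as $\beta\rho\to\infty$, and the constants do not depend on $\Omega$. Given an optimal set and a point $x_\eps$, we write
\[
D=\beta(\Omega-x_\eps),\qquad E=\beta(E_\eps-x_\eps),\qquad u=u_\eps(x_\eps+\cdot/\beta),\qquad z=u-w,
\]
and $\lambda=\lambda^1(E,D)=\eps^{2/N}\lambda^1(E_\eps,\Omega)=\lambda_0+\tau$. Then $\tau\ge0$ and $-\Delta u=\lambda m_Eu$ in $D$. Optimality gives
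\begin{equation}\label{opt}
J_*(v)\ge\tau W_*(v)\quad\text{for all }v\in H^1_0(D),\qquad J_*(u)=\tau W_*(u),\qquad S_*(u)=\int_Eu^2 .
\end{equation}

\begin{proposition}\label{blowup}
One can choose $x_\eps$ (the center, in the spherical problem) and the normalization of $u_\eps$ so that $z$ is admissible and $\|z\|^2\le C\tau\le Ce^{-2\kappa\beta\rho}$.
\end{proposition}
\begin{proof}
Center $B$ at an incenter and test with $(1-\zeta_{\beta\rho})w$. Since $J_B((1-\zeta_{\beta\rho})w)=J_B(\zeta_{\beta\rho}w)$, this gives $\tau\le Ce^{-2\kappa\beta\rho}$ in both problems.

In the spherical problem, normalize by $\int_Bu=\int_Bw$. Then $c_0\|z\|^2\le J_B(z)=J_B(u)\le C\tau(1+\|z\|^2)$, and we are done.

In the free problem we combine compactness with the spectral gap, in the manner of Bianchi and Egnell \cite{BE}. Take any sequence $u_n$ of rescaled optimal eigenfunctions with $\|u_n\|=\|w\|$, and let $E_n$ be the corresponding sets. Then $J(u_n)\to0$, so $S(u_n)$ and $\|u_n\|_{L^p}$ stay away from $0$. By Lions' vanishing lemma \cite[Lemma I.1]{L}, after translations and along a subsequence, $u_n\rightharpoonup v\ne0$. Put $v_n=u_n-v$. Since $\int|vv_n|\to0$,
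\[
o(1)=J(u_n)=\Big(\|v\|^2-\alpha\int_{E_n}v^2\Big)+\Big(\|v_n\|^2-\alpha\int_{E_n}v_n^2\Big)+o(1).
\]
Both brackets are nonnegative, so both tend to $0$. Thus $J(v)=0$, and after a translation $v$ is a positive multiple of $w$. Moreover $\int_{E_n}w^2\to\int_Bw^2$, whence $|E_n\triangle B|\to0$. Therefore
\[
\int_{E_n}v_n^2\le\int_Bv_n^2+|E_n\setminus B|^{1-2/p}\|v_n\|_{L^p}^2\to0 .
\]
It follows that $\|v_n\|\to0$ and $u_n\to w$ in $H^1$.

The $C^1$ functions $y\mapsto\int_Bu_n(x+y)(r_0^2-|x|^2)\,dx$ converge uniformly to a function which vanishes at infinity and has its only maximum at $0$. So they have maximum points $y_n\to0$. There the gradient, which equals $2\int_Bu_n(x+y_n)\,x\,dx$, vanishes. Translating by $y_n$ and multiplying by a factor $1+o(1)$, we make $z$ admissible, with $\|z\|\to0$. Now \eqref{stab} with $U=\R^N$ yields $\frac{c_0}2\|z\|^2\le J(u)\le C\tau$.
\end{proof}

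We keep this choice in the rest of the paper.

\begin{proposition}\label{graph}
Assume that $\dist(0,\R^N\setminus D)\to\infty$. Then $u\to w$ uniformly in $\R^N$ and in $C^{1,\gamma}_{\rm loc}$, for all $\gamma<1$. Moreover $E=\{r\theta:0\le r<r_0+\varphi(\theta)\}$, with $\|\varphi\|_{C^j}\le C_j\|z\|_{B_R}$ for every $j$.
\end{proposition}
\begin{proof}
Since $u\ge0$ and $-\Delta u\le Cu$ in $\R^N$, we have $\sup_{B_1(y)}u\le C\|u\|_{L^2(B_2(y))}$ for all $y$. As $\|z\|\to0$, the functions $u$ are uniformly bounded, and uniformly small near infinity. Interior estimates then give the stated convergence.

In the spherical problem $\varphi=0$. In the free problem, \eqref{opt} shows that $E=E_u=\{u>t\}$, with $t\to w(r_0)$. Thus $-\Delta u=f(u)$, where $f(s)=\lambda(M\chi_{\{s>t\}}-\mlo)s$.

We use a partial hodograph transform, as in \cite{KN}. Fix a small interval $T$ around $w(r_0)$ and define $\varrho$ on $T\times\Sp$ by $u(\varrho(s,\theta)\theta)=s$. Then $\varrho$ is bounded in $C^{1,\gamma}$, $\varrho\ge c$ and $\varrho_s\le-c$. Changing variables in the weak formulation, we find
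\[
\dive_\theta\big(\varrho^{N-3}\nabla_\theta\varrho\big)-\partial_s\Big(\frac{\varrho^{N-1}+\varrho^{N-3}|\nabla_\theta\varrho|^2}{\varrho_s}\Big)=f(s)\varrho^{N-1}\varrho_s .
\]
This equation is uniformly elliptic and invariant under rotations of $\theta$. Its only nonsmooth coefficient, $f(s)$, is bounded and independent of $\theta$.

Let $\Theta$ be a generator of rotations. The difference quotients of $\varrho$ along $\Theta$ solve homogeneous linear equations in divergence form. The coefficients are bounded in $C^{0,\gamma}$ under the divergence, and in $L^\infty$ elsewhere. Also $\Theta\varrho=-\varrho_s\Theta u=-\varrho_s\Theta z$. By \cite[Thms.~8.17, 8.32]{GT}, for $T'\Subset T$,
\[
\|\Theta\varrho\|_{C^{1,\gamma}(T'\times\Sp)}\le C\|\Theta\varrho\|_{L^2(T\times\Sp)}\le C\|z\|_{B_R}.
\]
Differentiating again, $\Theta_1\cdots\Theta_j\varrho$ solves the linearized equation with a right-hand side $\dive g_1+g_2$. Every term of $g_1$ and $g_2$ contains a rotational derivative of $\varrho$ of order between $1$ and $j-1$, or its gradient. By induction, the same estimate holds for $\Theta_1\cdots\Theta_j\varrho$ on smaller intervals. Finally, $\varphi=\varrho(t,\cdot)-r_0$ vanishes somewhere because $|E|=|B|$, and the claim follows.
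\end{proof}

\section{Estimates from above and from below}\label{sec:est}

Now $\Omega$ is fixed. Let $x\in\Omega$ be such that $D=\beta(\Omega-x)$ contains $B_{2R}$, and write $\Rc=\Rc_\eps(x)$. The projection error is $h=w-Pw=AH$.

\begin{lemma}\label{above}
We have $\|h\|^2=A^2\Rc$, $\|h\|_{B_R}\le C\Rc$, $J_B(Pw)\le\|h\|^2$ and $|W_B(Pw)-1|\le C\beta\Rc$. Consequently
\begin{equation}\label{upper}
\eps^{2/N}\Lambda_\eps\le\eps^{2/N}\lambda_\eps\le\lambda_0+A^2\delta+C\beta\delta^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first claim is \eqref{robin}. The second follows from Harnack's inequality and interior estimates, since $h(0)=A\Rc$. Next, $J_B(Pw)=J_B(h)\le\|h\|^2$.

The function $w(r)I(r)r^{N-1}$ is bounded and $D\subset B_{C\beta}$. So the bound on the spherical means of $H$ gives $\int_Dwh\le C\beta\Rc$. Outside $D$ we have $wh=h^2$. Hence
\[
W_B(Pw)=1-2\int m_Bwh+\int m_Bh^2=1+O(\beta\Rc).
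\]
By Lemma \ref{rough}, all this applies at any point with $\Rc_\eps(x)\le2\delta$. Since
\begin{equation}\label{test}
\eps^{2/N}\lambda_\eps-\lambda_0\le\frac{J_B(Pw)}{W_B(Pw)}\le\frac{\|h\|^2}{W_B(Pw)},
\end{equation}
we obtain \eqref{upper} by taking the infimum in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)--(iv)]
Outside $D$ we have $z=-w$. Proposition \ref{blowup} and Lemma \ref{rough} then give $d(x_\eps)\to\rho$. Thus Proposition \ref{graph} applies, $E\subset B_R$, and we may use Lemma \ref{above} at $x=x_\eps$.

Write $z=\phi-h$, where $\phi=u-Pw\in H^1_0(D)$ is orthogonal to $h$. Then
\[
A^2\Rc+\|\phi\|^2=\|z\|^2\le C\tau\le C\delta .
\]
Hence $\delta\le\Rc\le C\delta$ and $\|z\|_{B_R}\le\|\phi\|+C\delta$. Applying \eqref{stab} again, now with $U=B_R$, we get
\begin{equation}\label{lower}
\tau W_*(u)=J_*(u)\ge\|h\|^2+c\|\phi\|^2-C\delta^2 .
\end{equation}
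On the other hand, by \eqref{opt} and the Lipschitz continuity of $W_*$,
\[
\|h\|^2\ge J_*(Pw)\ge\tau W_*(Pw)\ge\tau W_*(u)-C\delta\|\phi\| .
\]
Together these give $\|\phi\|\le C\delta$, which is (iii). It follows that $\|z\|_{B_R}\le C\delta$, and Proposition \ref{graph} gives the bound on $\varphi_\eps$.

Since $E\subset B_R$, we have $S_*(u)\le\int_Ew^2+C\delta\le S_B(Pw)+C\delta$. Thus $W_*(u)\le W_B(Pw)+C\delta$, and \eqref{lower} yields
\begin{equation}\label{final}
A^2\Rc=\|h\|^2\le\tau W_B(Pw)+C\delta^2\le\tau+C\beta\delta^2 .
\end{equation}
With \eqref{upper} and $\Rc\ge\delta$, this proves (i) and (ii). Finally, in the free problem, insert the first inequality of \eqref{final} into \eqref{test}. This gives $\eps^{2/N}\lambda_\eps-\lambda_0\le\tau+C\delta^2$, which completes (iv).
\end{proof}

\begin{remark}
In the notation of \cite{FV1}, $e^{-\beta\tilde\Psi_\eps(x_\eps)}=h(0)=A\Rc_\eps(x_\eps)$, so $\Phi=A$ with our normalization. The formula for $\Phi$ displayed in \cite[Sect.~5]{FV1} has an extra factor $2$, which the computation there does not produce. In the spherical problem $-\Delta\phi+\kappa^2\phi=\alpha\chi_Bz+\tau m_Bu$ is $O(\delta)$ in $L^2$, which recovers the $H^2$ bound of \cite{FV1} for smooth $\Omega$.
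\end{remark}

\section{The asymmetry of the optimal set}\label{sec:asym}

In this section $\Omega$ is not a ball. We argue along an arbitrary sequence $\eps\to0$ and pass to subsequences freely. In particular $x_\eps\to\bar x$, an incenter.

\begin{lemma}\label{profile}
The functions $h/(A\delta)$ converge locally uniformly to a function $V$. There is a normalized spherical harmonic $Y$ of degree $\ell\ge2$ such that $|\int_{\Sp}V(r\theta)Y(\theta)\,d\theta|$ grows exponentially as $r\to\infty$.
\end{lemma}
\begin{proof}
Since $H=\Gamma*\mu$, the measure $\nu=\Gamma\mu/\Rc$ is a probability on $\partial D$, and
\[
\frac{h(x)}{A\Rc}=\int\frac{\Gamma(x-y)}{\Gamma(y)}\,d\nu(y).
\]
Let $\nu_0$ be a weak limit of the images of $\nu$ under $y\mapsto y/|y|$. By \eqref{decay} and $\Rc\sim\delta$, the convergence holds with $V(x)=\int e^{\kappa x\cdot\theta}d\nu_0(\theta)$.

For $\eta>0$ and $L=\beta(\rho+\eta)$, Lemma \ref{rough} gives
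\[
\nu(\{|y|\ge L\})\le\Rc^{-1}\langle H,\zeta_L\Gamma\rangle\le C\Rc^{-1/2}e^{-\kappa L}\to0 .
\]
So $\nu_0$ is carried by the closed set $\{\theta:\bar x+\rho\theta\in\partial\Omega\}$. This is not the whole sphere, because $\Omega$ is connected and is not a ball. Hence $\nu_0$ does not have an affine density, and $\int Yd\nu_0\ne0$ for some $Y$ of degree $\ell\ge2$. By the Funk--Hecke formula, $\int V(r\theta)Y\,d\theta$ is a nonzero multiple of $r^{1-N/2}I_{\ell+N/2-1}(\kappa r)$, where $I_{\ell+N/2-1}$ is the modified Bessel function.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By (iii) and (iv) we may assume that $\varphi/\delta\to\varphi_0$ in $C^1$, and that $z/\delta\rightharpoonup Z=\phi_0-AV$ in $H^1_{\rm loc}$, with $\phi_0\in H^1(\R^N)$. In $D$,
\begin{equation}\label{eqz}
-\Delta z-\lambda_0m_Bz=\tau m_Eu+\alpha(\chi_E-\chi_B)u .
\end{equation}
Dividing by $\delta$ and passing to the limit,
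\[
-\Delta Z-\lambda_0m_BZ=A^2m_Bw+\alpha w(r_0)\varphi_0\,\mathcal H^{N-1}|_{\partial B}\qquad\text{in }\R^N .
\]
Let $Z_Y(r)=\int Z(r\theta)Y\,d\theta$ and $\varphi_Y=\int\varphi_0Y\,d\theta$.

We claim that $Z_Y(r_0)$ and $\varphi_Y$ cannot both vanish. Otherwise $Z_YY$ solves $-\Delta v=\lambda_0m_Bv$ in $\R^N$ and vanishes on $\partial B$. Since $w>0$ on $\overline B$, the maximum principle gives $Z_Y=0$ in $B$. By uniqueness for the radial equation, $Z_Y\equiv0$. This contradicts Lemma \ref{profile}, as $\phi_0\in L^2$.

\emph{Free problem.} We have $w(r_0+\varphi(\theta))+z((r_0+\varphi(\theta))\theta)=t$. Moreover
\[
\|z((r_0+\varphi)\,\cdot)-z(r_0\,\cdot)\|_{L^2(\Sp)}\le C\sqrt\delta\,\|z\|_{B_R}=o(\delta).
\]
Multiplying by $Y/\delta$ and integrating, we obtain $Z_Y(r_0)=|w'(r_0)|\varphi_Y$. By the claim, $\varphi_Y\ne0$.

Suppose that $|E\triangle(B+y)|=o(\delta)$ for some points $y$. Then $|y|\le C\delta$, and $B+y$ is the radial graph of $r_0+y\cdot\theta+O(\delta^2)$. So $\varphi_0$ is linear, contradicting $\varphi_Y\neq0$.

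\emph{Spherical problem.} Here $\varphi_0=0$, so $Z_Y(r_0)\ne0$. By \eqref{eqz} and interior estimates, $z/\delta\to Z$ in $C^1_{\rm loc}$. Let $s=Z_Y(r_0)/|w'(r_0)|$ and
\[
F=\{r\theta:\ r^N<r_0^N+Nr_0^{N-1}s\delta Y(\theta)\},
\]
so that $|F|=1$. On $F\triangle B$ we have $u^2-w(r_0)^2=2w(r_0)\big[w'(r_0)(r-r_0)+\delta Z(r_0\theta)\big]+o(\delta)$. Hence
\[
\int_Fu^2-\int_Bu^2=r_0^{N-1}w(r_0)\big[2sZ_Y(r_0)-s^2|w'(r_0)|+o(1)\big]\delta^2\ge c\delta^2 .
\]
Using $u$ as a test function for $\lambda^1(F,D)$, we get $\eps^{2/N}\Lambda_\eps\le\eps^{2/N}\lambda_\eps-c\delta^2$. Since the sequence was arbitrary, (v) follows.
\end{proof}

\section{The location of the optimal set}\label{sec:loc}

\begin{proposition}\label{explicit}
If $\partial\Omega\in C^1$ then, uniformly for $x$ in compact subsets of $\Omega$,
\[
\Rc_\eps(x)\sim\frac{\kappa^{N-2}}{2(2\pi d(x))^{N-1}}\,\Sigma_\eps(x).
\]
\end{proposition}
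\begin{proof}
Let $D=\beta(\Omega-x)$ and $\mathcal T=\int_{\partial D}\Gamma^2$. For every $\eta>0$, the set $\partial\Omega\cap B_{d(x)+\eta/2}(x)$ has area at least $c_\eta$. So the points $y\in\partial\Omega$ with $|y-x|\ge d(x)+\eta$ give a negligible contribution to $\mathcal T$ and to $\Sigma_\eps$. At the other points, by compactness, $y-x$ is nearly normal to $\partial\Omega$ when $\eta$ is small. With \eqref{decay}, this gives
\[
\mathcal T\sim\tfrac14\kappa^{N-3}(2\pi d(x))^{1-N}\Sigma_\eps(x),\qquad \int_{\partial D}|\nabla_{\rm tan}\Gamma|^2=o(\mathcal T).
\]
It remains to prove that $\|H\|^2\sim2\kappa\mathcal T$. Choose a smooth compactly supported vector field $X$ with $|X|\le1$, and $|X-\n|\le\eta$ on $\partial\Omega$, where $\n$ is the outer normal.

Apply the divergence theorem to $H^2X(x+\cdot/\beta)$, in $D$ and in its complement. We get
\[
2(1-\eta)\mathcal T\le\int\Big(2H|\nabla H|+\frac{C_\eta}\beta H^2\Big)\le\Big(\frac1\kappa+o(1)\Big)\|H\|^2 .
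\]
Conversely, $(y,s)\mapsto y+sX(y)$ is a $C^1$ diffeomorphism of $\partial\Omega\times(-s_0,s_0)$ onto a neighborhood of $\partial\Omega$, for $s_0$ small. Its differential is within $C\eta$ of an isometry. Choose $\xi\in C_c^\infty(\R)$ with $\xi(0)=1$ and $\int(\xi'^2+\kappa^2\xi^2)\le2\kappa+\eta$. In the dilated coordinates $(y,s)\in\partial D\times(-\beta s_0,\beta s_0)$, consider the function $\Gamma(y)\xi(s)$. Since $H$ has least norm among the functions with trace $\Gamma$ on $\partial D$,
\[
\|H\|^2\le(1+C\eta)\Big[(2\kappa+\eta)\mathcal T+C_\eta\int_{\partial D}|\nabla_{\rm tan}\Gamma|^2\Big].
\]
We conclude by letting $\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{location}]
We have $c_\eta e^{-2\kappa\beta(d+\eta)}\le\Sigma_\eps\le Ce^{-2\kappa\beta d}$ in $\Omega$. So $d\to\rho$ at near minimizers of $\Sigma_\eps$, as it does at near minimizers of $\Rc_\eps$. The first assertion follows from Proposition \ref{explicit} and Theorem \ref{main}(ii).

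Let $\bar x$ be a nondegenerate incenter. The Hessian of $|\bar x-\cdot|$ on $\partial\Omega$ at $y_j$ has the positive eigenvalues $1/\rho-k_{ij}$. Near $\bar x$, therefore, the functions $d_j$ are $C^1$ and $d=\min_jd_j$, with $\nabla d_j(\bar x)=-\theta_j$. As $x\to\bar x$ and $\eps\to0$, Laplace's method gives
\[
\Sigma_\eps(x)\sim\Big(\frac{\pi\rho}{\kappa\beta}\Big)^{\frac{N-1}2}\sum_ja_je^{-2\kappa\beta d_j(x)} .
\]
By Proposition \ref{explicit} and \eqref{decay},
\begin{equation}\label{images}
\Rc_\eps(x)\sim\Gamma(2\rho\beta)\sum_ja_je^{s_j},\qquad s_j=2\kappa\beta(\rho-d_j(x)).
\end{equation}
Up to a factor, $\sum\omega_j\theta_j=0$ is the only linear relation among the $\theta_j$. Hence there is $y$ with $2\kappa\,y\cdot\theta_j=\log(\omega_j\Fc(\bar x)/a_j)$ for all $j$. Taking $x=\bar x+y/\beta$ in \eqref{images}, we find $\limsup\delta_\eps/\Gamma(2\rho\beta)\le\Fc(\bar x)$. This holds for every incenter.

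Now let $x_\eps\to\bar x$ along a sequence, and take $x=x_\eps$. By \eqref{images} and the bound just proved, $s_j\le C$. The map $(d_j-d_1)_{j\ge2}$ is a submersion at $\bar x$. So there is $x'$ with $|x'-x_\eps|\le C\beta^{-1}\max|s_j|$ at which all the $d_j$ agree, and their common value is $d(x')\le\rho$. Since $\sum\omega_jd_j$ has zero gradient at $\bar x$, we deduce
\[
\sum\omega_js_j\ge-o(\max|s_j|).
\]
Together with $s_j\le C$, this shows that the $s_j$ are bounded and that $\sum\omega_js_j\ge-o(1)$. The weighted arithmetic-geometric mean inequality gives
\[
\sum a_je^{s_j}\ge\Fc(\bar x)\,e^{\sum\omega_js_j}\ge\Fc(\bar x)-o(1).
\]
As $\Rc_\eps(x_\eps)\sim\delta_\eps$, we conclude that $\bar x$ minimizes $\Fc$ and that (i) holds. Equality is attained in the limit, which forces $a_je^{s_j}\to\omega_j\Fc(\bar x)$. This is (ii).
\end{proof}

\section{Convex domains}\label{sec:conv}

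Set $\|v\|_{\lambda,U}^2=\int_U(|\nabla v|^2+\lambda\mlo v^2)$ and $\|v\|_\lambda=\|v\|_{\lambda,\R^N}$. Then \eqref{opt} reads
\begin{equation}\label{opt2}
\|v\|_\lambda^2\ge\lambda MS_*(v)\qquad\text{for all }v\in H^1_0(D),
\end{equation}
with equality for $v=u$. The inequality remains true in any other translate of $\beta\Omega$ which contains $B$.

\begin{lemma}\label{joint}
Let $D_0$ be bounded, open and convex, and let $D_s=D_0-se$ for some $e\in\R^N$. Assume that $\overline{B_R}\subset D_s$ for $s\in[0,1]$. Given $g_0,g_1\in C^\infty(\partial B_R)$, put $g_s=(1-s)g_0+sg_1$. Then
\[
\mathcal E(s)=\min\big\{\|v\|_{\lambda,D_s\setminus B_R}^2:\ v\in H^1_0(D_s),\ v=g_s\text{ on }\partial B_R\big\}
\]
is convex on $[0,1]$.
\end{lemma}
\begin{proof}
The set $D_0$ is an increasing union of smooth convex sets, and the corresponding minima converge pointwise in $s$. So we may assume that $D_0$ is smooth. The minimizer $v$ then depends smoothly on $s$ and solves $-\Delta v+\lambda\mlo v=0$ in $U_s=D_s\setminus\overline{B_R}$.

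Its derivative $\dot v$ with respect to $s$ solves the same equation. Write $v_e=e\cdot\nabla v$. Then $\dot v=g_1-g_0$ on $\partial B_R$ and $\dot v=v_e$ on $\partial D_s$. Let $\n$ be the outer normal of $U_s$. Hadamard's formula gives
\[
\mathcal E'=2\int_{\partial B_R}(g_1-g_0)\,\partial_\n v+\int_{\partial D_s}|\nabla v|^2\,e\cdot\n .
\]
We differentiate again, following the translation of $\partial D_s$, on which $\nabla v=(\partial_\n v)\n$:
\[
\mathcal E''=2\int_{\partial B_R}\dot v\,\partial_\n\dot v+2\int_{\partial D_s}v_e\,\partial_\n(\dot v-v_e)=2\|\dot v\|_{\lambda,U_s}^2-2\int_{\partial D_s}v_e\,\partial_\n v_e .
\]
Let $\mathrm{II}\ge0$ be the second fundamental form of $\partial D_s$, and let $\mathsf H$ be its trace. Let $e'$ be the tangential part of $e$, and put $a=\partial_\n v$. On $\partial D_s$ we have $v=\Delta v=0$. Hence $D^2v(\n,\n)=-\mathsf Ha$ and $D^2v(\n,e')=e'\cdot\nabla_{\rm tan}a$, so that
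\[
-2v_e\,\partial_\n v_e=2\mathsf H(e\cdot\n)^2a^2-(e\cdot\n)\,e'\cdot\nabla_{\rm tan}(a^2).
\]
Since $\dive_{\rm tan}((e\cdot\n)e')=\mathrm{II}(e',e')-\mathsf H(e\cdot\n)^2$, an integration by parts gives
\[
\mathcal E''=2\|\dot v\|_{\lambda,U_s}^2+\int_{\partial D_s}a^2\big[\mathsf H(e\cdot\n)^2+\mathrm{II}(e',e')\big]\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(i)]
Consider any sequence of convex domains and volumes with $\beta\rho\to\infty$. It suffices to show that the conclusion eventually holds along it.

By Proposition \ref{blowup}, $\|z\|\to0$. The complement of $D$ contains a half-space at distance $\dist(0,\R^N\setminus D)$ from $0$, on which $z=-w$. So this distance diverges and Proposition \ref{graph} applies. In particular every optimal set is smooth and strictly convex.

Take two optimal sets, with points $x_0,x_1$ and blow-ups $(D_i,E_i,u_i)$, $i=0,1$. They share the same $\lambda$, and $D_1=D_0-e$ with $e=\beta(x_1-x_0)$. By convexity, $\overline{B_R}\subset D_s$ for $s\in[0,1]$. Put $\psi=(u_1-u_0)/2$, which is admissible.

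Define $v\in H^1_0(D_{1/2})$ as $(u_0+u_1)/2$ in $B_R$, and as the minimizer of Lemma \ref{joint} outside, with $g_i=u_i|_{\partial B_R}$. That lemma and the parallelogram identity give
\[
\|v\|_\lambda^2\le\tfrac12\big(\|u_0\|_\lambda^2+\|u_1\|_\lambda^2\big)-\|\psi\|_{\lambda,B_R}^2 .
\]
Next apply Lemma \ref{second} in $B_R$ to $v\pm\psi$, with $F=E_1,E_0$ and $\eta=c_0/(2\alpha)$. The linear terms cancel:
\[
\tfrac12\big(S_*(u_0)+S_*(u_1)\big)\le S_*(v)+q_*(\psi)+\eta\|\psi\|_{B_R}^2 .
\]
In the spherical problem this inequality is immediate. Combining these two inequalities with \eqref{opt2} and Lemma \ref{coercive},
\[
\|\psi\|_{B_R}^2\le\|\psi\|_{\lambda,B_R}^2\le\lambda M\big(q_*(\psi)+\eta\|\psi\|^2_{B_R}\big)\le\frac\lambda{\lambda_0}\Big(1-\frac{c_0}2\Big)\|\psi\|_{B_R}^2 .
\]
Since $\lambda\to\lambda_0$, eventually $u_0=u_1$ in $B_R$.

Both functions are analytic in the connected set $(D_0\cap D_1)\setminus\overline{B_{2r_0}}$, so they agree in $D_0\cap D_1$. Each $u_i$ is positive in $D_i$ and vanishes continuously on $\partial D_i$. Hence no ray from $0$ can leave one of the two domains before the other, and $D_0=D_1$. As $\Omega$ is bounded, $x_0=x_1$, and the two optimal sets coincide.
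\end{proof}

\begin{proof}[End of the proof of Theorem \ref{convex}]
If the incenter is unique, (ii) follows from Theorem \ref{main}(ii). Otherwise the convex set of incenters contains a segment. At an interior point of that segment, the contact normals of the inscribed disc are orthogonal to the segment, and both signs occur. So $\Omega$ lies in a strip $\Pi$ of width $2\rho$, and the incenters form a segment on its axis.

The rectangle in $\Pi$ over this segment lies in $\Omega$, and it splits $\Pi\setminus\Omega$ in two parts. Along the segment, the distance from one part is strictly increasing and the distance from the other is strictly decreasing. Thus $d_\Pi=\dist(\cdot,\Pi\setminus\Omega)$ has a unique maximum point $x_*$ on the segment.

Let $x_\eps\to\bar x$ along a sequence. We show that $d_\Pi(\bar x)\ge d_\Pi(x_*)$. Put $\tilde\Pi=\beta(\Pi-x_\eps)$. Let $\tilde u\in H^1_0(\tilde\Pi)$ equal $u$ in $B_R$ and solve $-\Delta\tilde u+\lambda\mlo\tilde u=0$ in $\tilde\Pi\setminus\overline{B_R}$. By comparison, $u\le\tilde u\le C\Gamma$ outside $B_R$. Every $v\in H^1_0(\tilde\Pi)$ equal to $u$ in $B_R$ satisfies
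\[
\|v\|_\lambda^2=\|\tilde u\|_\lambda^2+\|v-\tilde u\|_\lambda^2 .
\]
Slide $x_\eps$ parallel to the axis to points $x'\to x_*$, and set $L=\beta d_\Pi(x')-1$. Then $v=(1-\zeta_L)\tilde u\in H^1_0(\beta(\Omega-x'))$ and $S_*(v)\ge S_*(u)$. By \eqref{opt2}, $\|v\|_\lambda\ge\|u\|_\lambda$. Testing the equation of $\tilde u$ with $\zeta_L^2\tilde u$, we conclude that
\begin{equation}\label{slide}
\|u-\tilde u\|_\lambda^2\le\|\zeta_L\tilde u\|_\lambda^2=\int|\nabla\zeta_L|^2\tilde u^2\le Ce^{-2\kappa\beta(d_\Pi(x_*)+o(1))} .
\end{equation}

For the opposite bound, fix $\eta>0$ and a closed disc $K\subset\Pi\setminus\overline\Omega$ contained in $B_{d_\Pi(\bar x)+\eta}(\bar x)$. Fix also $l>0$. Given a point of $\beta(K-x_\eps)$, choose Cartesian coordinates $(y_1,y_2)$ in which it is $(L',0)$. For small $\eps$, the rectangle $(R,L'+1)\times(-l,l)$ lies in $\tilde\Pi$, and $\tilde u\ge u\ge c_l$ on its left side. By comparison in this rectangle,
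\[
\tilde u\ge c_l\cos\frac{\pi y_2}{2l}\ \frac{\sinh(\kappa'(L'+1-y_1))}{\sinh(\kappa'(L'+1-R))},\qquad \kappa'^2=\lambda\mlo+\frac{\pi^2}{4l^2}.
\]
So $\tilde u\ge c_l'e^{-\kappa'\beta(d_\Pi(\bar x)+2\eta)}$ on $\beta(K-x_\eps)$, where $u=0$. Compare this with \eqref{slide}, and let $\eps\to0$, then $l\to\infty$ and $\eta\to0$. We get $d_\Pi(\bar x)\ge d_\Pi(x_*)$, whence $\bar x=x_*$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{second}]
Since $w'<0$, for small $\sigma$ the level $t$ exists and is unique, and $E_v=\{r\theta:r<\varrho(\theta)\}$. As $\sigma\to0$, we have $t\to w(r_0)$ and $\varrho\to r_0$ uniformly.

Fix a small $s>0$ and let $\mathcal A=\{r\theta:|r-r_0|<s\}$. Below, $o(1)$ denotes quantities which vanish when first $\sigma\to0$ and then $s\to0$. Put
\[
\psi=(v+z)^2-t^2-2t\bar z .
\]
Since $|F|=|E_v|$,
\begin{equation}\label{app}
\int_F(v+z)^2-\int_{E_v}(v+z)^2=\int_F\psi-\int_{E_v}\psi\le\int_{U\setminus E_v}\psi_++\int_{E_v}\psi_- .
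\end{equation}

Outside $\mathcal A$ we have $|v^2-t^2|\ge c_s$, while $|\bar z|\le C\sigma$. There the integrands on the right vanish unless $|z|\ge c_s'$, and they are bounded by $C_s|z|^p$. Their contribution is at most $C_s\sigma^{p-2}\|z\|_U^2$.

Inside $\mathcal A$ we work on each ray. Let
\[
z_0(\theta)=z(r_0\theta)-\bar z,\qquad g(\theta)^2=\int_{r_0-s}^{r_0+s}z_r(r\theta)^2\,dr,\qquad a=w(r_0)|w'(r_0)| .
\]
Then $|z(r\theta)-z(r_0\theta)|\le\sqrt s\,g(\theta)$ and $v^2-t^2=-(2a+o(1))(r-\varrho)$. Also $|2(v-t)z+z^2|\le(v-t)^2+2z^2$. Therefore
\[
\big|\psi-2tz_0+2a(r-\varrho)\big|\le o(1)|r-\varrho|+2t\sqrt s\,g+2z^2 .
\]
We integrate $\psi_+$ over $r>\varrho$ and $\psi_-$ over $r<\varrho$, using $\int_0^\infty(k-a'r)_+\,dr=k_+^2/(2a')$. The sum is at most
\[
\frac{4t^2}{2(2a-o(1))}\Big[(z_0+\sqrt s\,g)_+^2+(-z_0+\sqrt s\,g)_+^2\Big]+2\int_{r_0-s}^{r_0+s}z^2\,dr .
\]
The first factor is $b+o(1)$, and the bracket is at most $(|z_0|+\sqrt s\,g)^2+sg^2$. Moreover $r^{N-1}=r_0^{N-1}+o(1)$ in $\mathcal A$, and
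\[
\int_{\Sp}(g^2+z_0^2)\le C\|z\|_U^2,\qquad \int_{\mathcal A}z^2\le|\mathcal A|^{1-2/p}\|z\|_{L^p(U)}^2=o(1)\|z\|_U^2 .
\]
Hence the right-hand side of \eqref{app} is at most $b\int_{\partial B}(z-\bar z)^2+o(1)\|z\|_U^2$. Since $\int_{E_v}z^2\le\int_Bz^2+\int_{\mathcal A}z^2$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{B} B. Berndtsson. Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains. \emph{Ann. Inst. Fourier} 56 (2006), 1633--1662.
\bibitem{BE} G. Bianchi, H. Egnell. A note on the Sobolev inequality. \emph{J. Funct. Anal.} 100 (1991), 18--24.
\bibitem{CC} R. S. Cantrell, C. Cosner. Diffusive logistic equations with indefinite weights: population models in disrupted environments. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 112 (1989), 293--318.
\bibitem{CWW} D. Cao, G. Wang, Y. Wang. Boundary regularity, finiteness and stability of energy-maximizing vortex patches. arXiv:2611.19694.
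\bibitem{CT} P. Cardaliaguet, R. Tahraoui. On the strict concavity of the harmonic radius in dimension $N\ge3$. \emph{J. Math. Pures Appl.} 81 (2002), 223--240.
\bibitem{CGIKO} S. Chanillo, D. Grieser, M. Imai, K. Kurata, I. Ohnishi. Symmetry breaking and other phenomena in the optimization of eigenvalues for composite membranes. \emph{Comm. Math. Phys.} 214 (2000), 315--337.
\bibitem{FMPV} L. Ferreri, D. Mazzoleni, B. Pellacci, G. Verzini. Asymptotic location and shape of the optimal favorable region in a Neumann spectral problem. arXiv:2407.17931.
\bibitem{FV1} L. Ferreri, G. Verzini. Asymptotic properties of an optimal principal eigenvalue with spherical weight and Dirichlet boundary conditions. \emph{Nonlinear Anal.} 224 (2022), 113103.
\bibitem{FV2} L. Ferreri, G. Verzini. Asymptotic properties of an optimal principal Dirichlet eigenvalue arising in population dynamics. \emph{J. Funct. Anal.} 287 (2024), 110543.
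\bibitem{GT} D. Gilbarg, N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{KN} D. Kinderlehrer, L. Nirenberg. Regularity in free boundary problems. \emph{Ann. Scuola Norm. Sup. Pisa} 4 (1977), 373--391.
\bibitem{LLNP} J. Lamboley, A. Laurain, G. Nadin, Y. Privat. Properties of optimizers of the principal eigenvalue with indefinite weight and Robin conditions. \emph{Calc. Var. Partial Differential Equations} 55 (2016), 144.
\bibitem{LW} H. A. Levine, H. F. Weinberger. Inequalities between Dirichlet and Neumann eigenvalues. \emph{Arch. Rational Mech. Anal.} 94 (1986), 193--208.
\bibitem{LLM} Li, Liu, Ma. The positive definiteness of the Hessian matrix for the Robin function on bounded convex domains. Preprint, 2026, as described in \cite{LiW}.
\bibitem{LiW} X. Liang, W. Wang. Convexity of inverse spectral Green kernels and nondegeneracy of Robin centers in convex domains. arXiv:2609.29288.
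\bibitem{L} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 2. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.
\bibitem{MPV} D. Mazzoleni, B. Pellacci, G. Verzini. Singular analysis of the optimizers of the principal eigenvalue in indefinite weighted Neumann problems. \emph{SIAM J. Math. Anal.} 55 (2023), 4162--4192.
\bibitem{NW} W.-M. Ni, J. Wei. On the location and profile of spike-layer solutions to singularly perturbed semilinear Dirichlet problems. \emph{Comm. Pure Appl. Math.} 48 (1995), 731--768.
\bibitem{V} G. Verzini. Shape optimization of a small favorable region in a periodically fragmented environment. arXiv:2510.09346.
\bibitem{W} J. Wei. On the interior spike solutions for some singular perturbation problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 128 (1998), 849--874.
\end{thebibliography}
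\end{document}
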